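# Counting the Kelvin–Tkachenko branches of a trapped Bose–Einstein condensate

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove from the Bogoliubov–de Gennes equations that a rotating ground state with $N$ vortex lines has exactly $N$ low-lying excitation branches. The result holds for every $N$ in the Thomas–Fermi limit of a transverse harmonic trap. We obtain the dispersion relations in closed form, the order of the gap above them, and the sharp range of axial wave numbers over which they remain the lowest excitations. The results for the axially nodeless modes extend to strongly oblate harmonic traps.

## I. Introduction

A single vortex line carries helical waves, found by Kelvin for a classical fluid and by Pitaevskii for a Bose gas [1]. An array of lines can also oscillate transversely. Havelock determined these oscillations for a ring [2], Tkachenko for an infinite lattice [3], and Campbell for finite arrays [4]. Both kinds of wave have been seen in atomic condensates [5].

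Simula and Machida [6] and Simula [7] diagonalized the Bogoliubov–de Gennes (BdG) equations numerically for arrays of up to 19 vortices. In each case they found one Kelvin–Tkachenko branch per vortex. Point-vortex and line models [8–10] give the same number, but only because they retain one degree of freedom per vortex. A condensate also has core, sound and surface modes, and it could hide further vortices in its dilute edge. A proof of the counting rule must exclude all of these.

Several parts of the problem are understood rigorously. Ignat and Millot found the number and positions of the vortices in the bulk of a ground state [11]. Vortices in the edge have been excluded below the first critical rotation frequency [12]. Vortex equations of motion have been derived for well-prepared initial data [13], and Serfaty showed that stability of Ginzburg–Landau solutions passes to the limiting point vortices [14]. The linearized operator has been analyzed for one vortex [15], for several vortices in a uniform medium [16], and for weakly interacting trapped condensates [17]. To our knowledge, neither the number nor the frequencies of the low-lying BdG modes of a Thomas–Fermi vortex array have been established.

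Here we determine both, for any number of vortices in an axially periodic condensate. The limiting frequencies are those of a classical line model. What is new is their derivation from the BdG equations, the proof that no other low-lying mode exists, and the sharp estimates of the gap and of the range of validity.

## II. Model

The trap has transverse frequency $\omega_\perp$ and rotates at frequency $\Omega$. Axial wave numbers are $k\in k_1\mathbb Z$, with $k_1>0$ fixed. We set $\hbar$, the atomic mass, the Thomas–Fermi radius and the central Thomas–Fermi density equal to one. With $\mu$ the chemical potential, define
$$\varepsilon=\frac{\hbar\omega_\perp}{2\mu},\qquad \Lambda=\ln\frac1\varepsilon,\qquad K=\max(1,|k|).$$
In these units $\omega_\perp=1/\varepsilon$.

We identify $\mathbb R^2$ with $\mathbb C$ and write $x=re^{i\vartheta}$, $x^\perp=ix$, $\langle a,b\rangle=\operatorname{Re}\bar ab$ and $j(w)=\langle iw,\nabla w\rangle$. Constants $c,C>0$ do not depend on $\varepsilon$ or $k$, and $\asymp$ means comparable up to such constants.

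A ground state $\phi$ minimizes
$$G(\phi)=\int_{\mathbb R^2}\frac12|\nabla\phi|^2-\Omega\,x^\perp\!\cdot j(\phi)+\frac{r^2-1}{2\varepsilon^2}|\phi|^2+\frac{|\phi|^4}{4\varepsilon^2}.\tag1$$
The three-dimensional functional is the axial integral of $G+\frac12\|\partial_z\phi\|_2^2$, so its minimizers are exactly these $z$-independent states. Their excitations solve
$$\begin{pmatrix}\mathcal L&\phi^2/2\varepsilon^2\\-\bar\phi^2/2\varepsilon^2&-\bar{\mathcal L}\end{pmatrix}\binom UV=\omega\binom UV,\qquad \mathcal L=\frac{k^2-\Delta}2+i\Omega\partial_\vartheta+\frac{r^2-1+2|\phi|^2}{2\varepsilon^2}.\tag2$$

### A. Variational principle

Introduce the Hessian and the symplectic form,
$$\begin{aligned}Q_k(w)&=\int|\nabla w|^2+k^2|w|^2-2\Omega x^\perp\!\cdot j(w)+\frac{(r^2-1+|\phi|^2)|w|^2+2\langle\phi,w\rangle^2}{\varepsilon^2},\\ \sigma(w,w')&=\int\langle iw,w'\rangle .\end{aligned}\tag3$$
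Minimality gives $Q_k\ge0$. We complexify by setting $(U,V)=(w_1+iw_2,\bar w_1+i\bar w_2)$. Equation (2) is then the eigenvalue problem for the Hermitian forms $Q_k=Q_k(w_1)+Q_k(w_2)$ and $S=4\sigma(w_2,w_1)=\int|U|^2-|V|^2$.

For $k\ne0$, $S$ is compact relative to $Q_k>0$. The spectrum therefore consists of the numbers $\pm\omega_j(k)$, where
$$\omega_j(k)=\inf_{\dim Y=j,\ S|_Y>0}\ \max_Y\frac{Q_k}{S}.\tag4$$
Here $Y$ ranges over subspaces of the complexified form domain $\mathcal H_k$.

By continuity of isolated eigenvalues as $k\to0$, the same formula gives the spectrum at $k=0$ with algebraic multiplicities. Its first value is then the zero mode $i\phi$ of the condensate. We remove this mode by using, at $k=0$, the space $\mathcal H_0=\{w:\int\langle\phi,w\rangle=0\}$ modulo $i\phi$.

This lowers the index in (4) by exactly one. Imposing the constraint costs at most one dimension. Conversely, any trial space in $\mathcal H_0$ can be enlarged by $(w_1,w_2)=(s^{-1}i\phi,s\phi)$, for which $S$ is a positive constant while $Q_0$ and all cross terms vanish as $s\to0$.

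### B. Known results

We use three results from the literature.

*Density profile* [11,12,18]. Let $\eta>0$ be the minimizer of (1) for $\Omega=0$, and put
$$d=(1-r)_++\varepsilon^{2/3},\qquad h=\varepsilon/\sqrt d ,$$
so that $h$ is the local healing length. The function $\eta$ is radial and decreasing. It satisfies $\eta^2\asymp d$ for $r\le1+\varepsilon^{2/3}$, and $-\eta'/\eta\asymp1/d$ for $\frac12\le r\le1+\varepsilon^{2/3}$. Moreover $\eta^2/(1-r^2)\to1$ uniformly for $r\le1-\varepsilon^{1/3}$, and in $C^2$ on compact subsets of the unit disc.

For $r>1$ the equation gives $\eta''\ge(r^2-1)\eta/\varepsilon^2$, so $-\eta'/\eta\ge\sqrt{r^2-1}/\varepsilon$. Hence
$$-\eta'/\eta\ge c\,r/d\qquad(r\ge\tfrac12).\tag5$$
At infinity $|\eta'/\eta|\le Cr/\varepsilon$ and $\phi$ decays exponentially, which justifies the integrations by parts below.

*Vortex core* [19,20]. A locally energy-minimizing solution of $-\Delta v=(1-|v|^2)v$ in the plane is either a constant of modulus one or, up to translation, phase and conjugation, the vortex $v_*=f(r)e^{i\vartheta}$. One has $f'>0$ and $\int(1-f^2)^2=2\pi$, with $f'\sim r^{-3}$ and $f''=O(r^{-4})$ at infinity.

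*Vortex positions* [11]. Fix $N\ge1$ and $\beta\in(0,1)$, and let
$$2\Lambda+(2N-2+\beta)\ln\Lambda\le\Omega\le2\Lambda+(2N-\beta)\ln\Lambda.\tag6$$
For any $r_0<1$ and small $\varepsilon$, the zeros of $\phi$ in $r<r_0$ lie in $N$ discs of radius $o(\Omega^{-1/2})$, each of winding number one. Along subsequences, their centres multiplied by $\sqrt\Omega$ converge to a minimizer $(b_1,\dots,b_N)$ of
$$H(b)=\frac12\sum_j|b_j|^2-2\sum_{j<l}\ln|b_j-b_l|.\tag7$$

This result is stated in Ref. [11] for unit norm. To transfer it, note that $\phi$ also minimizes the energy at its own norm. The inequality $G(\phi)\le G(\eta)$ gives
$$\big\||\phi|^2-(1-r^2)_+\big\|_2^2+\int(r^2-1)_+|\phi|^2=O(\varepsilon^2\Lambda^2).$$
Thus $\|\phi\|_2^2=\pi/2+O(\varepsilon\Lambda)$, and rescaling to unit norm moves the thresholds by only $O(1)$.

## III. Kelvin–Tkachenko modes

Define a complex symmetric matrix $A$ by
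$$\xi^TA\xi=2\sum_{j<l}\frac{(\xi_j-\xi_l)^2}{(b_j-b_l)^2},\qquad\xi\in\mathbb C^N,\tag8$$
and let $\lambda_1\ge\dots\ge\lambda_N$ be its singular values. The Hessian of $H$ is $|\xi|^2+\operatorname{Re}\xi^TA\xi\ge0$, so $\lambda_1\le1$. The linearized line model is
$$2i\dot\xi=\Omega\big[(1+\kappa)\xi+\overline{A\xi}\,\big],\qquad\kappa=\frac{k^2}\Omega\ln\frac1{\varepsilon K}.\tag9$$

**Theorem.** *Assume (6), and take any sequence of ground states with $\varepsilon\to0$ and limiting configuration $b$. Let $k=k(\varepsilon)$ satisfy $\varepsilon\Lambda K^{3/2}\to0$.*

*(i) For $j=1,\dots,N$,*
$$\omega_j(k)=\frac\Omega2\sqrt{(1+\kappa)^2-\lambda_j^2}+o\big(\Omega(1+\kappa)\big).\tag{10}$$

*(ii) The next frequency satisfies*
$$c\,\omega_\perp\sqrt K\le\omega_{N+1}(k)\le C\,\omega_\perp\sqrt K .\tag{11}$$
*In particular $\omega_{N+1}/\omega_N\to\infty$.*

*(iii) In the vortex cores, each mode with $0<\omega\le\omega_N$ consists of rigid displacements $\xi_j$ and phase shifts, up to a vanishing relative error. The displacements solve (9) up to $o(\Omega(1+\kappa))|\xi|$.*

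*(iv) The range of $k$ is sharp: (10) fails if $\varepsilon\Lambda K^{3/2}\to\infty$ and $K\le\varepsilon^{-2/3}$.*

We first describe the ground state out to its edge. We then show that perturbations which leave the vortices in place have high frequencies. Finally we compute the energy of those which move them.

### A. Ground states

Write $\phi=\eta v$ and set
$$e=\tfrac12\eta^2|\nabla v|^2+e_p,\qquad e_p=\frac{\eta^4(1-|v|^2)^2}{4\varepsilon^2},\qquad J=\langle i\partial_1v,\partial_2v\rangle=\tfrac12\operatorname{curl}j(v).$$
The decoupling identity [21] reads $G(\phi)-G(\eta)=\int e-\Omega\eta^2x^\perp\!\cdot j(v)$. The equation for $v$ is
$$-\Delta v-\nabla\ln\eta^2\cdot\nabla v+2i\Omega\,x^\perp\!\cdot\nabla v+\varepsilon^{-2}\eta^2(|v|^2-1)v=0.\tag{12}$$
Multiplying by $\eta^2X\cdot\nabla v$, for a vector field $X$, gives the virial identity
$$\int\eta^2\partial_aX_b\langle\partial_av,\partial_bv\rangle-e\operatorname{div}X-(X\cdot\nabla\ln\eta^2)(e+e_p)-2\Omega\eta^2(x\cdot X)J=0.\tag{13}$$

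**Proposition 1.** *For small $\varepsilon$, $v$ has exactly $N$ zeros $a_j$ in $r\le1$, and $\sqrt\Omega\,a_j\to b_j$. Let $t$ be the distance to the nearest $a_j$, let $\Phi$ be the phase of $v$, and put $\Phi_0=\sum_j\arg(x-a_j)$. Fix $\gamma\in(0,1)$.*

*(a) Up to a constant phase, $v(a_j+\varepsilon y)\to v_*(y)$ in $C^2_{\rm loc}$. The supremum of $||v|-1|+h|\nabla v|$ over $\{r\le1,\ t\ge R\varepsilon\}$ tends to zero as $\varepsilon\to0$ and then $R\to\infty$.*

*(b) $h|\nabla v|\le\Lambda^{-2}$ at $r=1$, and $\eta^2-|\phi|^2\le\Lambda^{-2}\varepsilon^{2/3}$ for $r\ge1$.*

*(c) Uniformly for $\varepsilon^{1-\gamma}\le t\le C\Omega^{-1/2}$,*
$$t|\nabla(\Phi-\Phi_0)|+t^2|\nabla^2(\Phi-\Phi_0)|\to0,\qquad||v|-1|+t|\nabla|v||\le\varepsilon^c.$$
*The root mean square of $t^2\nabla^2|v|$ over the surrounding disc of radius $t/8$ is $O(\Lambda)$.*

*(d) $\int e=\pi N\Lambda+o(\Lambda)$, $\int e_p=o(\Lambda)$, and $\int_{t<\varepsilon^{1-\gamma}}e\le\pi N\gamma\Lambda+o(\Lambda)$.*

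*Proof. Step 1: cores.* From $G(\phi)\le G(\eta)$ and the Cauchy–Schwarz inequality, $\int e\le C\Lambda^2$. Kato's inequality gives $\varepsilon^2\Delta|\phi|\ge(|\phi|^2-Cd)|\phi|$. The Keller–Osserman bound on discs of radius $h/2$ then gives $|\phi|^2\le Cd$.

Put $\delta_*=e^{-\sqrt\Lambda}$. This length is $\varepsilon^{o(1)}$ but is smaller than every power of $1/\Lambda$. Rescale $v$ by $\varepsilon/\eta$ about any points with $r\le1-\delta_*/2$. By elliptic estimates a subsequence converges in $C^2_{\rm loc}$, and the limit inherits local minimality. It is therefore a constant or a unit vortex.

Thus every zero $a$ in this region is simple, with $\deg a=\pm1$. The zeros have disjoint neighbourhoods of radius $\varepsilon^{1-o(1)}$, on which $\int e_p=(\pi/2+o(1))\eta^2(a)$. Their number is at most $C\Lambda^2/\delta_*$.

*Step 2: energy and vorticity of the zeros.* Let $D=\{r\le1-\delta_*\}$. For any set $\mathcal Z$ of zeros in $D$,
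$$\int_{\operatorname{dist}(x,\mathcal Z)<2\delta_*^3}e\ge\pi\Lambda(1-o(1))\sum_{a\in\mathcal Z}\eta^2(a).\tag{14}$$
We prove this by coupling ball growth to the virial identity, as in Ref. [22]. Dilate the neighbourhoods of Step 1 by a common factor, merging discs when they touch, until their radii sum to $\delta_*^3$. The logarithm of the total dilation is at least $\Lambda(1-o(1))$. On a disc $B$ of radius $\rho$ and centre $x_0$, Eq. (13) with $X=x-x_0$ and its boundary term gives
$$\rho\oint_{\partial B}e\ge2\int_Be_p-C\frac\rho{\delta_*}\int_Be .$$
The errors sum to $O(\delta_*^2\Lambda^2)$, which is negligible compared with $\eta^2(a)\ge c\delta_*$. Integrating over the logarithm of the dilation gives (14).

For Lipschitz $\zeta$ supported in $D$ we also have
$$\int\zeta J=\pi\sum_a\zeta(a)\deg a+O(\varepsilon^{1-o(1)})\|\nabla\zeta\|_\infty.\tag{15}$$
Indeed, let $\tilde v=v/\max(|v|,\frac12)$. Its Jacobian is supported within $O(h)$ of the zeros, with a fixed sign and integral $\pm\pi$ near each. The difference of currents obeys $|j(v)-j(\tilde v)|\le2|1-|v|^2||\nabla v|$, and so is $O(\varepsilon^{1-o(1)})$ in $L^1(D)$.

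*Step 3: central zeros.* Put $\Xi(r)=\int_r^\infty s\eta^2ds$. Then $\Xi(0)\to\frac14$, and $\Xi\le Cd\eta^2$ by (5). Integrating the rotation term by parts gives $\int e\le2\Omega\int\Xi J$. Split the right side with a cutoff in $1-2\delta_*<r<1-\delta_*$. The outer part is $O(\Omega\delta_*\Lambda^2)$, and (15) applies to the inner part.

By Ref. [11] the zeros in $D$ are of two kinds. There are $M\ge N$ central zeros, of total degree $N$, at which $\Xi=\Xi(0)+O(1/\Omega)$. The others are peripheral, with $d=o(1)$. Let $P$ be the sum of $\eta^2$ over the latter. Then
$$\pi\Lambda(1-o(1))(M+P)\le\int e\le\pi N\Lambda(1+o(1))+CM+o(\Lambda)P.$$
Hence $M=N$, $P=o(1)$ and $\int e=\pi N\Lambda+o(\Lambda)$. By (14), the energy in $t>2\delta_*^3$ is $o(\Lambda)$.

*Step 4: the edge.* Let $m(\delta)=\int_{r>1-\delta}r^2e/d$. In (13) take $X=\zeta(r)x$, where $\zeta$ rises from $0$ at $1-2\delta$ to $1$ at $1-\delta$. By (5), for $\delta_*\le\delta\le\frac14$,
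$$m(\delta)\le C[m(2\delta)-m(\delta)]+C\delta\,m(2\delta)+C\Omega\Big|\int\eta^2r^2\zeta J\Big|.\tag{16}$$

First fix a small $\delta$. The bracket is $o(\Lambda)$. Splitting as in Step 3 bounds the last term by $C\Omega P+o(1)+C\Omega\delta_*m(2\delta)$. Thus $m(\delta)=o(\Lambda)$. A peripheral zero in $D$ would contribute $c\Lambda$ to $m(\delta)$ by (14), so there is none.

Next let $\delta\le\Lambda^{-2}$. Since $\eta^2|J|\le e$, the last term in (16) is at most $C\Omega\delta\,m(2\delta)$. Therefore $m(\delta)\le(1-c)m(2\delta)$. Iteration shows that $m(4\delta_*)$ decays faster than every power of $1/\Lambda$.

About points with $1-2\delta_*\le r\le1$, the function $v$ rescaled by $h$ is bounded in $C^2$, and its local Ginzburg–Landau energy is $O(m(4\delta_*))$. By interpolation, $||v|-1|+h|\nabla v|\le Cm(4\delta_*)^{1/4}$.

For $1\le r\le1+\Lambda\varepsilon^{2/3}$, rescale lengths by $\varepsilon^{2/3}$. The function $(\eta^2-|\phi|^2)/\varepsilon^{2/3}$ then has gradient $O(\Lambda)$ and squared $L^2$ norm $O(m(4\delta_*))$, so it is smaller than $\Lambda^{-2}$. Farther out, $\eta^2\le C\varepsilon^{2/3}e^{-c\Lambda}$ by (5). Together with Step 1 this proves (a) and (b).

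*Step 5: the phase.* Conservation of current gives, in $r<\frac12$,
$$\operatorname{div}[\eta^2\nabla(\Phi-\Phi_0)]=-\nabla\eta^2\cdot\nabla\Phi_0+\operatorname{div}[\eta^2(1-|v|^2)(\nabla\Phi-\Omega x^\perp)].$$
Solve the Dirichlet problem for each source. The first source is bounded in $L^{3/2}$ and produces a gradient bounded in $L^6$. The last bracket is $O(\varepsilon^{1/2}\Lambda^2)$ in $L^{4/3}$, and so is the gradient it produces.

The remainder solves the homogeneous equation. Its gradient is $o(\sqrt\Lambda)$ in $L^{4/3}(\frac14<r<\frac12)$ by Step 3. By interior estimates and the maximum principle, it is $o(\sqrt\Lambda)$ pointwise near the origin. Adding the three parts, the mean of $t|\nabla(\Phi-\Phi_0)|$ over a disc of radius $t/2$ tends to zero in the range of (c).

We upgrade this as in Ref. [23]. Rescale the disc by $t$, and put $\tilde\varepsilon=\varepsilon/t$, $\rho=|v|$ and $\mathbf a=t\Omega x^\perp=O(1)$. Then
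$$\operatorname{div}(\eta^2\rho^2\nabla\Phi)=\operatorname{div}(\eta^2(\rho^2-1)\mathbf a),$$
$$-\eta^{-2}\operatorname{div}(\eta^2\nabla\rho)+\tilde\varepsilon^{-2}\eta^2\rho(\rho^2-1)=-\rho(|\nabla\Phi|^2-2\mathbf a\cdot\nabla\Phi).$$
We work on successively smaller discs. Since $\rho\to1$ uniformly, the first equation gives $\|\nabla\Phi\|_{16}\le C\sqrt\Lambda$. Testing the second with a cutoff times $(\rho-1)^7$ gives $\|\rho-1\|_8\le C\tilde\varepsilon^2\Lambda$, and hence $\|\rho\|_{W^{2,8}}\le C\Lambda$. By interpolation $\|\rho-1\|_{C^{1,1/2}}\le\varepsilon^c$. Schauder estimates now bound $\nabla\Phi$ in $C^{1,1/2}$ by $C\|\nabla\Phi\|_1+o(1)$. Convergence in the mean therefore implies (c).

By (c), the kinetic energy in $t>\varepsilon^{1-\gamma}$ is at least $\pi N(1-\gamma)\Lambda-o(\Lambda)$. Subtracting this from the total proves (d), since $\gamma$ is arbitrary. ∎

### B. General considerations

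From now on we write perturbations as $w=\eta\psi$ and regard $Q_k$ and $\sigma$ as forms in $\psi$. The density of $Q_0$ is
$$\mathfrak q=\eta^2|\nabla\psi|^2-2\Omega\eta^2x^\perp\!\cdot j(\psi)+\varepsilon^{-2}\eta^4\big[(|v|^2-1)|\psi|^2+2\langle v,\psi\rangle^2\big].$$
Where $v\neq0$, put $\psi=v(\alpha+i\theta)$. Let $I=|\phi|^2(\nabla\Phi-\Omega x^\perp)$ be the current. Equation (12) gives $\mathfrak q=\mathfrak h+\operatorname{div}\mathcal F$, with
$$\begin{aligned}\mathfrak h&=|\phi|^2(|\nabla\alpha|^2+|\nabla\theta|^2)+2\varepsilon^{-2}|\phi|^4\alpha^2+4\alpha I\cdot\nabla\theta,\\ \mathcal F&=\eta^2\langle v,\nabla v\rangle(\alpha^2+\theta^2)-2\alpha\theta I.\end{aligned}\tag{17}$$

Let $B_j$ be the disc of radius $R\varepsilon$ about $a_j$, and let $\mathcal B$ be the unit disc with these cores removed. We fix $R$ so large that, by Proposition 1(a), the last term of $\mathfrak h$ is at most half the sum of the others on $\mathcal B$. Physically, the flow there is well below the speed of sound.

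We call $\psi$ *pinned* if $\oint_{\partial B_j}\theta\,(x-a_j)=0$ for every $j$. These are $2N$ real conditions. At $k=0$ we also fix the global phase by requiring that $\theta$ have zero mean on $\frac14<r<\frac12$.

**Proposition 2.** *Let $R$ be large and $K\le\varepsilon^{-2/3}$. Let $\psi,\psi'$ be pinned, and write $\|\psi\|^2=Q_k(\psi)$. Extend $\theta$ harmonically into the cores and put $\psi_1=\psi-i\theta v$. Then*
$$\int_{r<1}\Big[\eta^2(|\nabla\theta|^2+K^2\theta^2)+\frac{\eta^4}{\varepsilon^2}|\psi_1|^2\Big]+\int_{\mathcal B}\eta^2|\nabla\alpha|^2\le C\|\psi\|^2,\tag{18}$$
$$|\sigma(\psi,\psi')|\le C\,\Gamma\,\|\psi\|\|\psi'\|,\qquad\Gamma=\varepsilon/\sqrt K.\tag{19}$$

*Proof. Cores.* Define $Q^j=\int_{B_j}\mathfrak q-\oint_{\partial B_j}\mathcal F\cdot\nu$, where $\nu$ is the outer normal. For $\psi$ vanishing near $a_j$, we have $Q^j(\psi+isv)=\int_{B_j}\mathfrak h$ for every real $s$. Such $\psi$ are dense in $H^1$, so $Q^j$ is always unchanged by adding $isv$.

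After rescaling by $\varepsilon$, $Q^j$ converges in norm on $H^1(r<R)$ to the corresponding form for $v_*$. We study that form by angular decomposition, as in Refs. [15]. The component $\alpha=u(r)\cos n\vartheta$, $\theta=-w(r)\sin n\vartheta$, or its rotated partner, contributes a positive multiple of
$$\int_0^R\Big[f^2(u'^2+w'^2)+\frac{f^2}{r^2}\big(n^2u^2+n^2w^2-4nuw\big)+2f^4u^2\Big]r\,dr .$$
For $n\ge2$ the integrand is nonnegative, and the integral vanishes only for $u=w=0$. The radial component has no cross term and vanishes only for a constant phase.

For $n=1$, translation of the vortex gives the positive solution $(u_0,w_0)=(f'/f,1/r)$ of the Euler–Lagrange equations. Substitute $u=u_0p$ and $w=w_0q$. Pinning means $q(R)=0$, and the integral becomes
$$\int_0^Rf^2\Big[u_0^2p'^2+w_0^2q'^2+\frac{2u_0w_0}{r^2}(p-q)^2\Big]r\,dr+\big(rf^2u_0u_0'p^2\big)_{r=R}.$$
The interval $[R-1,R]$ contributes at least $cR^{-5}p(R)^2$, while the boundary term is $O(R^{-6})p(R)^2$. For large $R$ the total is therefore at least half the integral.

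These lower bounds extend to all of $H^1$ by density. On pinned functions the limiting form is thus nonnegative, with kernel $\mathbb R\,iv_*$. It is a compact perturbation of the squared $H^1$ norm, so it is coercive modulo this kernel. Coercivity survives small changes of the form and of the constraints. Hence, with $\bar\theta$ the mean of $\theta$ on $\partial B_j$,
$$Q^j(\psi)\ge c\int_{B_j}|\nabla(\psi-i\bar\theta v)|^2+\varepsilon^{-2}|\psi-i\bar\theta v|^2\ge c'\int_{B_j}|\nabla\theta|^2+\varepsilon^{-2}|\psi_1|^2.\tag{20}$$

*Edge.* We need three weighted inequalities. With $\mathcal N=\int_{r<1}d\,(|\nabla\theta|^2+K^2\theta^2)$, they are
$$\int_{r<1}\theta^2\le\frac{C\mathcal N}K,\qquad\oint_{r=1}\theta^2\le C\mathcal N\ln\frac2{K\varepsilon^{2/3}},\tag{21}$$
$$\varepsilon^{-4/3}\int_{r>1}r^2\eta^2|\psi|^2\le C\int_{r>1}\eta^2|\nabla\psi|^2+C\oint_{r=1}|\psi|^2.\tag{22}$$
The first follows by integrating $\operatorname{div}[x(1-r^2)\theta^2]$. The second follows by integrating $\partial_r\theta$ outward from depths of order $1/K$ and applying the Cauchy–Schwarz inequality with weight $d$. The third follows from (5) by integrating $\operatorname{div}(x\eta^2|\psi|^2)$. In addition, the trace inequality in a layer of width $\varepsilon^{2/3}$ gives $\oint_{r=1}\alpha^2\le C\int_{\mathcal B}\mathfrak h$.

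Consider $k=0$. We have
$$Q_0=\sum_jQ^j+\int_{\mathcal B}\mathfrak h+\oint_{r=1}\mathcal F\cdot\nu+\int_{r>1}\mathfrak q .$$
By Proposition 1(b), $|\mathcal F\cdot\nu|\le C\Lambda^{-2}|\psi|^2$ at $r=1$, and outside
$$\mathfrak q\ge\tfrac12\eta^2|\nabla\psi|^2-(2\Omega^2r^2+\Lambda^{-2}\varepsilon^{-4/3})\eta^2|\psi|^2 .$$
By (22), the last two terms of $Q_0$ are together at least $\frac14\int_{r>1}\eta^2|\nabla\psi|^2-C\Lambda^{-2}\oint|\psi|^2$. The phase condition and the weighted Poincaré inequality give $\mathcal N\le C\int_{r<1}\eta^2|\nabla\theta|^2$. The trace estimate (21) costs only a factor $\Lambda$, so the negative term is absorbed. This proves (18), and also $\int_{r>1}\eta^2|\nabla\psi|^2\le C\|\psi\|^2$.

For $k\ne0$, subtract the multiple $isv$ that restores the phase condition. This leaves $Q_0$ unchanged. The term $k^2\int\eta^2|\psi|^2$ controls $s^2$ and $K^2\int\eta^2\theta^2$; in the cores one compares $\theta$ with its values on the surrounding annuli and uses $K\varepsilon\le1$. Since $\int_{r>1}e=o(1)$, both estimates remain true.

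*Symplectic form.* In the unit disc the term containing $\theta\theta'$ cancels from $\langle i\psi,\psi'\rangle$. What remains is bounded by
$$C\int_{r<1}\eta^2\big(|\theta||\psi_1'|+|\theta'||\psi_1|+|\psi_1||\psi_1'|\big)\le C(\Gamma+\varepsilon^{4/3})\|\psi\|\|\psi'\|.$$
Outside, (21) and (22) give the factor $C\varepsilon^{4/3}\ln(2/K\varepsilon^{2/3})$. Both factors are at most $C\Gamma$. ∎

### C. Details of the vortex modes

Assume now $\varepsilon\Lambda K^{3/2}\to0$, and put $T=\Lambda K^2\asymp\Omega(1+\kappa)$. The assumption says that $\Gamma T\to0$.

Let $\ell=\min(c\,\Omega^{-1/2},1/K)$, with $c$ so small that the discs $|x-a_j|<2\ell$ are disjoint. Let $\chi_j$ be a radial cutoff equal to one for $|x-a_j|\le\ell/2$ and zero for $|x-a_j|\ge\ell$. Vortex displacements are represented by
$$Z_\xi=\sum_j\chi_jv_j,\qquad v_j=\xi_j\cdot\nabla v .$$
By Proposition 1(a), $Z_\xi$ is pinned only for $\xi=0$.

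At $k=0$ we must restore the particle number. Integration by parts and Proposition 1(d) give $\int\eta^2\langle v,Z_\xi\rangle=o(\varepsilon\sqrt\Lambda)|\xi|$. We cancel this with a real multiple $\psi_*$ of $\tau_0v$, where $\tau_0$ is a fixed bump in $\frac14<r<\frac12$. Then $\psi_*$ is pinned and $\|\psi_*\|=o(\sqrt T)|\xi|$. For $k\ne0$ put $\psi_*=0$.

Let $\mathcal P$ be the pinned subspace of $\mathcal H_k$. Let $W_\xi$ be the element of $Z_\xi+\psi_*+\mathcal P$ that is $Q_k$-orthogonal to $\mathcal P$. It exists by the coercivity just proved. Every element of $\mathcal H_k$ is uniquely $W_\xi+p$ with $p\in\mathcal P$.

The forms belonging to (9) are
$$q_0(\xi)=\pi\Omega\big[(1+\kappa)|\xi|^2+\operatorname{Re}\xi^TA\xi\big],\qquad\sigma_0(\xi,\xi')=\pi\sum_j\langle i\xi_j,\xi_j'\rangle .$$
Let $S_0$ be obtained from $\sigma_0$ as $S$ is from $\sigma$.

**Proposition 3.** *On the complexified space,*
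$$Q_k(W_\xi+p)=q_0(\xi)+o(T)|\xi|^2+\|p\|^2,\tag{23}$$
$$|S(W_\xi+p)-S_0(\xi)|\le o(1)|\xi|^2+C\Gamma\|p\|^2.\tag{24}$$

*Proof.* It suffices to estimate the real forms, with $|\xi|=1$. Differentiating (12) shows that its linearization maps $v_j$ to
$$F_j=(\nabla^2\ln\eta^2\,\xi_j)\cdot\nabla v-2i\Omega\,\xi_j^\perp\!\cdot\nabla v-\varepsilon^{-2}(\xi_j\cdot\nabla\eta^2)(|v|^2-1)v .$$
Consequently, for any $\psi$,
$$Q_k(\chi_jv_j,\psi)=\int\eta^2\chi_j\langle F_j+k^2v_j,\psi\rangle+\mathcal C_j(\psi).\tag{25}$$
With $v_j=v(\alpha_j+i\theta_j)$, the cutoff term is
$$\mathcal C_j(\psi)=\int\nabla\chi_j\cdot\Big[|\phi|^2(\theta_j\nabla\theta-\theta\nabla\theta_j+\alpha_j\nabla\alpha-\alpha\nabla\alpha_j)+2I(\theta_j\alpha-\alpha_j\theta)\Big].$$

*Diagonal terms.* Proposition 1(c,d), with $\gamma\to0$, and Eq. (15) give
$$\int\eta^2\chi_j^2|v_j|^2=\pi|\xi_j|^2\ln\frac\ell\varepsilon+o(\Lambda),\qquad\int\eta^2\chi_j^2J\to\pi .$$
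The second relation says that $\sigma(Z_\xi,Z_{\xi'})=\sigma_0(\xi,\xi')+o(1)$.

Take $\psi=\chi_jv_j$ in (25). Near the origin $\nabla^2\ln\eta^2$ tends to $-2$ times the identity. The first two terms of $F_j$ therefore contribute $2\pi[\Omega-\ln(\ell/\varepsilon)]|\xi_j|^2+o(\Lambda)$. After an integration by parts, the third is at most $CK\int e_p=o(T)$. Put $g_j=\xi_j\cdot\nabla\Phi_0$. Since $\Omega/\Lambda\to2$,
$$Q_k(Z_\xi)=\pi\Omega(1+\kappa)+\sum_j\int|\nabla\chi_j|^2g_j^2+o(T).\tag{26}$$

*Cross terms.* Let $\psi$ be pinned, with $\|\psi\|=1$. In $r<\frac12$, Eq. (18) and Ladyzhenskaya's inequality give
$$\|\psi_1\|_2\le C\varepsilon,\qquad\|\nabla\theta\|_2\le C,\qquad\|\theta\|_2\le C/K,\qquad\|\theta\|_4\le C/\sqrt K .$$
We have $\langle iv_j,i\theta v\rangle=\frac12\theta\,\xi_j\cdot\nabla(|v|^2-1)$ and $\|1-|v|^2\|_2\le C\varepsilon\sqrt\Lambda$. An integration by parts therefore gives
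$$|\sigma(\chi_jv_j,\psi)|\le C\varepsilon\sqrt\Lambda\,\Big(1+\frac1{\ell K}\Big)\le C\varepsilon\Lambda.\tag{27}$$
By the same estimate, the second term of $F_j$ contributes $O(\varepsilon\Lambda^2)$ to (25). The third contributes $O(1)$, because $|\nabla\eta^2|\le C\Omega^{-1/2}$ and $\langle v,\psi\rangle=\langle v,\psi_1\rangle$.

For the first term and for $k^2v_j$, split the integral at $t=\ell/\Lambda$. Using $\|\theta\|_4$ inside and $|\nabla v|\le C/t$ outside, we get
$$K^2\int\chi_j|\nabla v||\psi|\le CK\sqrt{\ln\Lambda}+CK^2\varepsilon\sqrt\Lambda=o(\sqrt T).$$

In $\mathcal C_j$ we first subtract from $\theta$ its mean over the annulus $\ell/2<|x-a_j|<\ell$. This mean is at most $C(\ell K)^{-1/2}\le C\Lambda^{1/4}$. Its coefficient is $\mathcal C_j(iv)=-\int\eta^2\chi_j\langle F_j,iv\rangle=O(1)$, because $Q_0(\cdot,iv)=0$. The subtraction thus costs $o(\sqrt T)$.

Now apply Poincaré's inequality on the annulus and Proposition 1(c). The terms containing $\alpha$ or $\alpha_j$ are $o(1/\ell)$. So is the error in replacing $|\phi|$ by $1$ and $\theta_j$ by $g_j$. The mean can then be restored, since $\int\nabla\chi_j\cdot\nabla g_j=0$. For every pinned $\psi$ we obtain
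$$Q_k(Z_\xi,\psi)=\sum_j\int\nabla\chi_j\cdot(g_j\nabla\theta-\theta\nabla g_j)+o(\sqrt T)\|\psi\|,\tag{28}$$
where the sum is $O(\|\psi\|/\ell)$.

Take $\psi=W_\xi-Z_\xi$. Orthogonality and (28) give $\|\psi\|\le C/\ell+o(\sqrt T)\le C\sqrt T$. Equation (24) now follows from (19) and (27), because $\Gamma T\to0$ and $\varepsilon^2\Lambda^2=o(\Gamma)$.

*Interaction between the vortices.* By orthogonality $Q_k(W_\xi)=Q_k(Z_\xi+\psi_*,W_\xi)$, and $\psi_*$ contributes $o(T)$. With $\Theta=\theta+\sum_j\chi_jg_j$, Eqs. (26) and (28) give
$$Q_k(W_\xi)=\pi\Omega(1+\kappa)+\sum_j\int\nabla\chi_j\cdot(g_j\nabla\Theta-\Theta\nabla g_j)+o(T).\tag{29}$$
If $K\to\infty$, then $\ell^{-2}$ and $\Omega$ are both $o(T)$, and (23) follows. By passing to subsequences, it remains to treat bounded $K$.

Put $y=\sqrt\Omega\,x$. Modulo constants, a subsequence of $\theta/\sqrt\Omega$ converges weakly in $H^1_{\rm loc}$ to a function with gradient in $L^2(\mathbb R^2)$. Let $\tau(y)$ be a test function supported away from the $b_j$. Then $i\tau v\in\mathcal P$, so $Q_k(W_\xi,i\tau v)=0$. By (17), (18) and Proposition 1(c), this reads $\int\nabla\Theta\cdot\nabla\tau=o(\sqrt\Omega)$.

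The limit of $\Theta/\sqrt\Omega$ is therefore harmonic away from the $b_j$. Its difference from $\sum_l\operatorname{Im}[\xi_l/(y-b_l)]$ has square-integrable gradient. The singularities of this difference are removable, so it is constant.

Near $b_j$, the limit of $g_j/\sqrt\Omega$ has singular part $\operatorname{Im}[\xi_j/(y-b_j)]$. The limit of $(\Theta-g_j)/\sqrt\Omega$ is regular there, with linear part
$$\operatorname{Im}[c_j(y-b_j)],\qquad c_j=\sum_{l\ne j}\frac{\xi_j-\xi_l}{(b_j-b_l)^2}.$$
By Green's identity, the $j$th integral in (29), divided by $\Omega$, tends to
$$-2\int_0^{2\pi}\operatorname{Im}(\xi_je^{-i\vartheta})\operatorname{Im}(c_je^{i\vartheta})\,d\vartheta=2\pi\operatorname{Re}(\xi_jc_j).$$
The sum over $j$ is $\pi\operatorname{Re}\xi^TA\xi$, which proves (23). ∎

## IV. Excitation spectra

### A. Proof of the theorem

*Frequencies.* By the Takagi factorization, a unitary change of $\xi$ brings $A$ to $\operatorname{diag}(\lambda_j)$. It preserves $\sigma_0$ and splits $q_0$ into $N$ oscillators
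$$\pi\Omega\big[(1+\kappa+\lambda_j)(\operatorname{Re}\xi_j)^2+(1+\kappa-\lambda_j)(\operatorname{Im}\xi_j)^2\big].$$
Their frequencies are the leading terms of (10). Pass to a subsequence along which $q_0/T$ converges, with limiting frequencies $\nu_1\le\dots\le\nu_N$. Fixed trial spaces of vectors $W_\xi$ in (4) give $\limsup\omega_j/T\le\nu_j$.

For the opposite bound, let $0<\nu<\nu_j$. Restrict each of the first $j-1$ complexified oscillators to a line on which $S_0<0$. On the resulting subspace the limit of $q_0/T-\nu S_0$ is positive definite. Since $\Gamma T\to0$, Proposition 3 gives $Q_k-\nu TS>0$ on a subspace of codimension $j-1$. Hence $\omega_j\ge\nu T$, which proves (i).

*Gap.* Restrict all $N$ oscillators in the same way. On this subspace of codimension $N$, Eq. (24) gives $S\le C\Gamma\|p\|^2\le C\Gamma Q_k$. Thus $\omega_{N+1}\ge c/\Gamma$, the lower bound in (11).

For the upper bound take $N+2$ disjoint bumps $\tau$ of radius $c/K$, centred at $r=1-1/(2K)$. For any $K\le\varepsilon^{-2/3}$, Eq. (17) gives
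$$Q_k(i\tau v)\le\frac CK,\qquad Q_k(\tau v)\le\frac C{\varepsilon^2K^4},\qquad\sigma(\tau v,i\tau v)\ge\frac c{K^3}.$$
The pairs $(i\tau v,\varepsilon K^{3/2}\tau v)$ then have $Q_k/S\le C\sqrt K/\varepsilon$. The spare bump pays for the constraint at $k=0$. This proves (ii).

It also proves (iv). If $\varepsilon\Lambda K^{3/2}\to\infty$, these surface trial functions give $\omega_{N+1}=o(T)$, whereas the right side of (10) is comparable to $T$.

*Mode shapes.* A mode with $\omega>0$ belongs to $\mathcal H_k$, so write it as $W_\xi+p$. It satisfies $Q_k(W_\xi+p,\cdot)=\omega S(W_\xi+p,\cdot)$ with $\omega\le CT$. Testing with $p$ gives $\|p\|=o(\sqrt T)|\xi|$. Testing with $W_{\xi'}$ then gives (9) up to $o(T)|\xi|$.

In the norm of (20), the mode differs in each core from $\xi_j\cdot\nabla v$ by a phase shift and a remainder $O(\sqrt T)|\xi|$. The displacement terms have size $|\xi|/\varepsilon$, and $\varepsilon\sqrt T\to0$. This proves (iii). ∎

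### B. Universal branches and examples

The two modes shared by all classical arrays [4,7] give the top and bottom branches. A uniform displacement is annihilated by $A$, so $\lambda_N=0$. The common mode is therefore the highest, with
$$\omega_N\simeq\frac\Omega2+\frac{k^2}2\ln\frac1{\varepsilon K}.$$
For $N\ge2$ the equilibrium condition for (7) reads $Ab=\bar b$, so $\lambda_1=1$. At fixed $k\neq0$ we have $\kappa\to k^2/2$, and the torsional branch is
$$\omega_1\simeq\frac\Omega2|k|\sqrt{1+k^2/4}.$$
Neither expression depends on the shape of the array.

For $N\ge2$ the frequency $\omega_1(0)$ vanishes exactly, by the usual Goldstone argument. The function $\partial_\vartheta\phi$ lies in the kernel of $Q_0$ and conserves the particle number. It is not a multiple of $i\phi$, because it does not vanish at an off-axis vortex. Pairing it with a small multiple of a symplectic partner in (4) gives zero. The argument applies in any axisymmetric trap. The second zero mode, reported in Ref. [7] only for seven vortices, must therefore be present whenever the array breaks axial symmetry.

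For symmetric arrays a discrete Fourier transform gives the remaining values, in agreement with the classical calculations [2,4]. If $b$ is a regular polygon, the $\lambda_j$ are $|1-n(N-n)/(N-1)|$ for $n=0,\dots,N-1$. If $b$ is the centred hexagon, they are $1,\ 2/\sqrt7,\ 2/\sqrt7,\ 2/7,\ 1/7,\ 1/7,\ 0$.

### C. Oblate traps

Replace axial periodicity by a harmonic potential of frequency $\omega_z$, with ground state $\zeta_0(z)$. Let $\omega_z\to\infty$, keeping $\mu-\omega_z/2$ and the effective planar coupling fixed at their values in (1).

After rescaling $z$ by the oscillator length, the ground states are bounded in the energy space and their components orthogonal to $\zeta_0$ tend to zero. By compactness and lower semicontinuity, subsequences converge in $L^4$ to $\phi\zeta_0$, where $\phi$ minimizes (1).

Let $\mathsf H>0$ be the block-diagonal one-body part of the BdG Hamiltonian, without the axial zero-point energy and the chemical potential. Let $\mathsf V$ be the remaining part. The frequencies are the characteristic values of
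$$1+\mathsf H^{-1/2}\big[\mathsf V-\omega\operatorname{diag}(1,-1)\big]\mathsf H^{-1/2}.$$
The interaction terms in $\mathsf V$ converge in $L^2$. On the complement of $\zeta_0$, $\mathsf H^{-1/2}$ tends to zero as a map into $L^2$ and is bounded into $L^6$, so it tends to zero into $L^4$. The operator family therefore converges in norm to that of (2) at $k=0$. By the Gohberg–Sigal theorem [24], the frequencies converge with their multiplicities.

Consequently, (10) and (11) with $k=0$ also hold in a three-dimensional harmonic trap, provided $\omega_z$ exceeds a threshold depending on $\varepsilon$.

## V. Discussion

We have proved the rule of one Kelvin–Tkachenko branch per vortex for every fixed $N$ in the Thomas–Fermi limit. At $k=0$ the $N$ vortex modes are the only excitations below a fixed fraction of $\omega_\perp$, apart from the condensate zero mode. The branches stay separated from the rest of the spectrum until $|k|$ reaches the order $(\varepsilon\ln\varepsilon^{-1})^{-2/3}$, where surface modes fall below them.

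The theorem has three limitations. It excludes narrow intervals of $\Omega$ around the transitions between vortex numbers. It gives no rate of convergence, and since $\Omega/\omega_\perp\to0$ in our limit, it does not predict the tabulated frequencies of Ref. [7], where $\Omega\ge0.45\,\omega_\perp$. Finally, it treats axially excited modes only for a condensate that is uniform along the axis. For a cloud with a Thomas–Fermi profile in all three directions, the missing ingredient is an analogue of Proposition 1 that describes the bent vortex lines up to their ends.
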